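\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the recoding theorem\\ for Lie algebraic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo and T\"orm\"a proved that a Lie algebraic subshift on a finitely generated group can be recoded so that its operations act cell by cell, provided that its homoclinic points are dense and are spanned by finitely many orbits. We give a short, self-contained proof. It uses only density and works on every group, which answers a question of theirs. The new alphabet is the quotient of the subshift by an open ideal, and this ideal comes from a maximality argument and one application of the Jacobi identity.
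\end{abstract}

\section{Introduction}

The easiest way to put an algebraic structure on a subshift is to put one on the alphabet and apply the operations in each cell separately. Kitchens \cite{Ki87} showed that, up to isomorphism, all group structures given by block codes arise in this way. Salo and T\"orm\"a \cite{SaTo12} obtained the same conclusion for semigroups, rings and distributive lattices from a general criterion: an algebraic subshift is \emph{cellwiseable}, i.e.\ isomorphic to one with cellwise operations, exactly when its affine maps have bounded radius. Schneider and Zumbr\"agel \cite{ScZu17} give a parallel criterion for a compact algebra to be profinite.

For Lie algebras the conclusion can fail, as Salo and T\"orm\"a showed in \cite{SaTo21}. Their main theorem \cite[Theorem~7]{SaTo21} recovers it under three assumptions: the acting group is finitely generated, the homoclinic points are dense, and they are spanned by finitely many orbits. The third assumption is automatic on virtually polycyclic groups, which gives \cite[Theorem~9]{SaTo21}, but it can fail on the lamplighter group \cite[Proposition~18]{SaTo21}. They ask whether density alone is enough \cite[Question~10]{SaTo21}. The following statement contains both of these theorems and answers the question.

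\begin{theorem*}
On any group, every Lie algebraic subshift over a finite field whose homoclinic points are dense is cellwiseable.
\end{theorem*}

The only earlier proof we know of is the one in \cite{SaTo21}. It applies the criterion of \cite{SaTo12} twice, first to the vector operations and then to the bracket. To verify the criterion, it puts affine maps in a normal form, rewrites iterated brackets by a lexicographic induction on three parameters, estimates the supports of the resulting terms in the word metric, and passes to a limit. The virtually polycyclic case also needs a version of Hall's finiteness theorem \cite{Ha54}.

We avoid affine maps and iterated brackets altogether, and construct the new alphabet directly as the quotient of the subshift $X$ by a small open ideal. An ideal has to be stable under bracketing with all of $X$. We ask only for stability under a suitable \emph{finite} set $E$ of homoclinic points, and take the \emph{largest} $E$-stable subspace of a small open subspace. It is open because all points near $0$ commute with $E$, and its maximality forces it to be an ideal (Lemma~\ref{lem:Ideal}). The shifts of $E$ never appear, which is why no assumption on orbits is needed.

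Several ingredients are borrowed. Two observations come from \cite{SaTo21}: points with distant supports commute, and the Jacobi identity lets one exploit this inside a nested bracket. Our Lemma~\ref{lem:Ideal} takes the place of their Lemma~5. Coding a point by the cosets that its orbit visits is the standard construction for group shifts \cite{Ki87}. The use of finitely many elements with open centralizers has a counterpart for totally disconnected groups with dense quasi-centre, see Caprace and Monod \cite[Proposition~4.3]{CaMo11}. Passing from an open subspace $U$ to the vectors $v$ with $[X,v] \subset U$ is familiar from linearly compact Lie algebras \cite{Gu68}. No result of these papers is used in the proof.

\section{Preliminaries}

\subsection{Subshifts and block codes}

Throughout, $G$ is an arbitrary group with identity $1_G$, and $K$ is a finite field. For a finite set $A$, we give $A^G$ the product topology and the shift action $(gx)_h = x_{g^{-1}h}$. A \emph{subshift} is a closed, hence compact, invariant set $X \subset A^G$. A \emph{block code} $f : X^n \to X$ is a continuous map that commutes with the shifts. By compactness it has a \emph{neighborhood}: a finite set $N \subset G$ such that, for every $g \in G$, the output at $g$ depends only on the restrictions of the $n$ inputs to $gN$. Finitely many block codes have a common neighborhood, namely the union of their own.

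\subsection{Algebraic structure and homoclinic points}

The terminology is that of \cite{SaTo21}. A \emph{Lie algebraic subshift} over $K$ is a subshift $X$ with a $K$-Lie algebra structure whose addition, scalar multiplications and bracket are block codes. The shifts are then Lie algebra automorphisms. We call $X$ \emph{cellwiseable} if there are a finite Lie algebra $B$ and a continuous, shift-commuting, injective homomorphism $X \to B^G$, where $B^G$ has the cellwise operations. Since $X$ is compact, such a map is a topological conjugacy onto a subshift that is a subalgebra of $B^G$.

The zero vector of $X$ is fixed by the shifts, so it is a constant configuration. We denote its symbol by $0$ as well. The \emph{support} of $x \in X$ is the set $\{g \in G \mid x_g \neq 0\}$, and $x$ \emph{vanishes} on any set disjoint from its support. A point $x$ is \emph{homoclinic} if its support is finite, or equivalently if $gx \to 0$ as $g$ leaves every finite subset of $G$. We write $\Delta_X$ for the set of homoclinic points.

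\subsection{Lie algebras}

For subsets $S, T$ of a Lie algebra, we put $S + T = \{s+t \mid s \in S, t \in T\}$, and $[S,T]$ denotes the linear span of the brackets $[s,t]$ with $s \in S$ and $t \in T$. A subspace $S$ is \emph{$T$-stable} if $[S,T] \subset S$. Thus the ideals of a Lie algebra $L$ are its $L$-stable subspaces. A sum of $T$-stable subspaces is $T$-stable, so every subspace contains a largest $T$-stable subspace.

\begin{lemma}
\label{lem:Ideal}
Let $U$ be a subspace of a Lie algebra $L$, and let $V, E \subset L$ be sets with $L = V + E$ and $[L,V] \subset U$. Then the largest $E$-stable subspace $I$ of $U$ is an ideal of $L$.
\end{lemma}

\begin{proof}
Put $J = [I,L]$. Then $J \subset [I,V] + [I,E] \subset U$, and by the Jacobi identity
\[ [J,E] \subset [[I,E],L] + [I,[L,E]] \subset J. \]
So $J$ is an $E$-stable subspace of $U$, and therefore $J \subset I$.
\end{proof}

\section{Cellwiseability of Lie algebraic subshifts}

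\begin{theorem}
\label{thm:Main}
Let $G$ be a group and $X \subset A^G$ a Lie algebraic subshift over a finite field $K$. If $\Delta_X$ is dense in $X$, then $X$ is cellwiseable.
\end{theorem}

\begin{proof}
Define
\[ U = \{ u \in X \mid (x + au)_{1_G} = x_{1_G} \text{ for all } x \in X,\ a \in K \}. \]
This is a subspace, and taking $x = 0$ and $a = 1$ shows that its points vanish at $1_G$. Let $N$ be a common neighborhood of the finitely many block codes
\[ [x,y], \qquad x + ay, \qquad x + a[y,z] \qquad (a \in K), \]
and let $V$ be the open set of points of $X$ that vanish on $N$. Replacing an input $v \in V$ by $0$ does not change the output of these codes at $1_G$, so $V \subset U$ and $[X,V] \subset U$.

For each $x \in X$, the nonempty open set $x - V$ meets $\Delta_X$. Hence the open sets $V + e$ with $e \in \Delta_X$ cover $X$, and by compactness $X = V + E$ for a finite set $E \subset \Delta_X$. By Lemma~\ref{lem:Ideal}, the largest $E$-stable subspace $I$ of $U$ is an ideal.

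We check that $I$ is open. Let $F$ be the union of the supports of the points of $E$, and suppose $w \in X$ vanishes on the finite set $N \cup FN^{-1}N$. If $gN$ meets $F$, then $gN \subset FN^{-1}N$. So for all $e \in E$ and $g \in G$, one of $w$ and $e$ vanishes on $gN$, which gives $[w,e]_g = 0$. Since also $w \in V \subset U$, the span of $w$ is an $E$-stable subspace of $U$, and $w \in I$. Thus the subspace $I$ contains an open set around $0$, so it is open.

The cosets of $I$ partition the compact space $X$ into open sets. Hence the Lie algebra $B = X/I$ is finite, and the map
\[ \phi : X \to B^G, \qquad \phi(x)_g = g^{-1}x + I, \]
is continuous. It commutes with the shifts by its definition, and it is a homomorphism because the shifts are automorphisms of $X$. Finally, if $\phi(x) = 0$, then for every $g$ we have $g^{-1}x \in U$, and so $x_g = (g^{-1}x)_{1_G} = 0$. Thus $\phi$ is injective.
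\end{proof}

\begin{remark}
Suppose $X = (K^d)^G$ with cellwise vector operations. Then $N$ can be any neighborhood of the bracket that contains $1_G$, and $E$ can be the set of configurations supported in $N$. The proof shows that $NN^{-1}N$ is a neighborhood of $\phi$. In particular, if $G$ is finitely generated, a bracket of radius $R$ is made cellwise by a recoding of radius at most $3R$.
\end{remark}

\section{On the role of the hypotheses}

We close with two examples showing that neither density nor the Jacobi identity can be omitted from Theorem~\ref{thm:Main}. When the operations are cellwise, the points that vanish on a given finite set form an open ideal, and these ideals are a base of the topology at $0$. Consequently, a cellwiseable subshift has an open ideal all of whose points vanish at $1_G$. The first example is due to Salo and T\"orm\"a \cite[Theorem~15]{SaTo21}.

\begin{example}
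Let $M = (K^d)^G$, and let $f : M \to M$ be a linear block code with infinitely many distinct powers, such as the shift when $G = \Z$. Identify $K$ with the constant configurations of $K^G$, and give $X = M \times K$ the bracket
\[ [(x,a),(y,b)] = (bf(x) - af(y), 0). \]
This is a Lie algebra, being a semidirect product of two abelian ones. Suppose that $I$ is an open ideal whose points vanish at $1_G$. There is a finite set $F$ such that $(x,0) \in I$ whenever $x$ vanishes on $F$. For such $x$, bracketing repeatedly with $(0,1)$ gives $f^n(x)_{1_G} = 0$ for all $n$. By linearity, $F$ is a neighborhood of every $f^n$. Only finitely many block codes $M \to M$ have this neighborhood, a contradiction. So $X$ is not cellwiseable.
\end{example}

\begin{example}
The full shift $K^\Z$ has dense homoclinic points. Give it the cellwise vector operations and the alternating bilinear product $(x * y)_i = x_{i+1}y_i - x_iy_{i+1}$. If $\delta_n$ is the indicator function of $\{n\}$, then $\delta_{n+1} * \delta_n = \delta_n$. An open ideal for $*$ contains $\delta_n$ for all large $n$, and hence contains $\delta_0$, which does not vanish at the origin. So no recoding makes both the vector operations and $*$ cellwise.
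\end{example}

\end{document}
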